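\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Problem}[Th]{Problem}
\newcommand{\Pm}{\operatorname{pm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\M}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{When is the perfect matching entropy local?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The normalized logarithm of the number of perfect matchings need not converge along a Benjamini--Schramm convergent sequence of regular graphs. We identify the obstruction. We work with $d$--graphs, a class containing all regular bipartite graphs and all bridgeless cubic graphs, and assume that the limit is infinite and not two-ended.

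If the limit is non-bipartite and has no finite tight blossom, then the perfect matching entropy always converges, and its limit is the logarithmic integral of the matching measure. If the limit is a quasi-transitive bipartite graph, then the possible values fill an explicit interval. This interval is a single point for every edge-transitive graph. The finite graphs need no symmetry, expansion or bipartiteness.

The main tool is that, for general graphs with such limits, the maximal entropy of a random perfect matching with prescribed, uniformly positive edge probabilities is determined locally.
\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much the local structure of a large graph says about its number of perfect matchings.

All graphs have degrees at most a fixed $\Delta$. Parallel edges are allowed, loops are not. We write $v(G)$ and $\Pm(G)$ for the numbers of vertices and perfect matchings of $G$, and $\partial S$ for the set of edges leaving a vertex set $S$. A sequence $(G_n)$ \emph{converges} to a random rooted graph $(X,o)$ in the sense of Benjamini and Schramm \cite{BS} if, for each $r$, the $r$-ball around a uniform vertex of $G_n$ tends in law to the ball $B(o,r)$ of $X$. We put $v_n=v(G_n)$.

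M.~Ab\'ert, P.~Csikv\'ari, P.~E.~Frenkel and G.~Kun \cite{ACFK} showed that the root distribution of the matching polynomial of $G_n$ then tends to a measure $\rho$, the matching measure of the limit, and that
\begin{equation}\label{upper}
\limsup_{n\to\infty}\frac{\ln\Pm(G_n)}{v_n}\le h_+:=\int\ln|\lambda|\,\mathrm d\rho(\lambda).
\end{equation}
Using Schrijver's bound \cite{Sch}, they obtained convergence to $h_+$ for regular bipartite graphs tending to the tree. They also found convergent sequences of regular bipartite graphs along which $(\ln\Pm)/v$ has no limit. The other positive results known to us impose global conditions on the finite graphs. They concern bipartite expanders \cite{GK}, vertex-transitive bipartite graphs \cite{Cs}, and planar regions and tori \cite{CKP,KOS}.

We impose conditions on the limit instead. A \emph{$d$--graph} is a $d$--regular graph with $|\partial S|\ge d$ for every vertex set $S$ of odd size. Examples are the regular bipartite graphs and the $(d-1)$-edge-connected $d$--regular graphs of even order. In this class even an exponential lower bound for $d=3$ is a hard theorem \cite{EKKKN}. We call $(G_n)$ \emph{wide} if it converges and $X$ is almost surely infinite and not two-ended.

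\subsection{Non-bipartite limits}

A \emph{tight blossom} of a $d$--regular graph is a finite set $S$ of odd size that induces a connected non-bipartite graph and has $|\partial S|=d$.

\begin{Th}\label{nonbip}
Let $(G_n)$ be a wide sequence of $d$--graphs. Suppose that $X$ is almost surely non-bipartite and has no tight blossom.
\begin{itemize}
\item[(a)] Any matchings of the $G_n$ that miss $o(v_n)$ vertices can be made perfect by changing $o(v_n)$ edges.
\item[(b)] We have $\ln\Pm(G_n)/v_n\to h_+$.
\end{itemize}
\end{Th}

The limit may be random and need have no symmetry. The condition on blossoms holds for the triangular and kagome lattices, and for all limits of cyclically $4$-edge-connected cubic graphs. It cannot be dropped, see Example~\ref{ex2}.

\subsection{Bipartite limits}

Let $X$ be a fixed connected quasi-transitive $d$--regular graph, and let $G_n\to X$. A function on $E(X)$ is \emph{invariant} if it is constant on the orbits of the automorphism group. For some $r_0$, the $r_0$-neighbourhood of an edge determines its orbit. So invariant functions transfer to $G_n$, with the value $0$ on edges whose neighbourhood does not occur in $X$. Put
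\[
\M(G,g)=\sum_{N\text{ matching}}\ \prod_{e\in N}\exp g(e),\qquad
\Psi(g)=\lim_{n\to\infty}\frac1{v_n}\Big(\ln\M(G_n,g)-\frac1d\sum_{e\in E(G_n)}g(e)\Big).
\]
For invariant $g$ this limit exists and depends only on $X$ and $g$. The infimum of $\Psi$ over the constants is $h_+$. A \emph{gradient} is an edge function of the form $g(uv)=y(u)+y(v)$. Let $Z$ be the space of invariant gradients on $X$, where $y$ need not be invariant, and put
\[
h_-=\inf_{g\in Z}\Psi(g).
\]

\begin{Th}\label{bip}
Let $X$ be a quasi-transitive bipartite graph that is the limit of a wide sequence of $d$--regular graphs. The limit points of $\ln\Pm(G_n)/v_n$, taken over all sequences of $d$--graphs converging to $X$, form exactly the interval $[h_-,h_+]$. Each value is attained by regular bipartite graphs.
\end{Th}

Thus the entropy is local at $X$ if and only if $h_-=h_+$. For planar lattices, $Z$ modulo gradients of invariant functions is the space of magnetic fields in \cite{KOS} that respect the symmetries of $X$.

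\begin{Cor}\label{trans}
Let $(G_n)$ be a wide sequence of $d$--graphs. Suppose that $X$ is edge-transitive, or is a bipartite Cayley graph of a group whose subgroups of index two have finite abelianization. Then $\ln\Pm(G_n)/v_n\to h_+$.
\end{Cor}

This covers $\mathbb Z^k$ for all $k\ge2$. For the tree of degree $d\ge3$, it extends the perfect matching theorem of \cite{ACFK} from bipartite graphs to all $d$--graphs. It also shows that bridgeless cubic graphs converging to the hexagonal lattice have the same entropy $0.1615\ldots$ as hexagonal tori. For fullerenes, this behaviour was anticipated in \cite{BB}.

\subsection{Prescribed edge probabilities}

Let $P(G)$ be the convex hull of the perfect matchings of $G$. The \emph{marginals} of a random matching $N$ are the numbers $\PP(e\in N)$, and $H(N)$ is its Shannon entropy. For $x\in P(G)$, let $h(G,x)$ be the largest entropy of a random perfect matching with marginals $x$. The next theorem is the heart of the paper. It needs no regularity, transitivity or condition on blossoms.

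\begin{Th}\label{main}
Let $(G_n)$ be wide, and let $x_n\in P(G_n)$ satisfy $x_n\ge c>0$ on all edges.
\begin{itemize}
\item[(a)] If $N_n$ is a random matching of $G_n$ whose marginals $q_n$ satisfy $\|q_n-x_n\|_1=o(v_n)$, then $H(N_n)\le h(G_n,x_n)+o(v_n)$.
\item[(b)] If the weighted graphs $(G_n,x_n)$ converge, then so does $h(G_n,x_n)/v_n$.
\end{itemize}
\end{Th}

For bipartite $G_n$, part (a) is close to an entropy inequality of D.~Dong and V.~Jain \cite{DJ}, who build on P.~Csikv\'ari \cite{Cs}. From these papers we take the plan of bounding the edge weights that produce given marginals and then integrating the bound. Their bound comes from a correlation inequality that fails without bipartiteness. For general graphs, J.~Kahn and P.~M.~Kayll \cite{KK} bounded the weights away from the boundary of the matching polytope, and \cite{OAI} determines $h(G,x)$ up to an error of order $v(G)$.

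Our new steps are these. We replace unmatched vertices by short auxiliary edges, which respect parity. We then bound the weights in $\ell^1$ by a multiscale argument, in a metric built from near-perfect matchings.

\subsection{Structure of the paper}

Section~\ref{prelim} collects standard facts, and Section~\ref{wide} draws the consequences of wideness. The bound on the weights is in Section~\ref{weights}, and it yields Theorem~\ref{main} in Section~\ref{removal}. Theorem~\ref{nonbip} is proved in Section~\ref{polytope}. Theorem~\ref{bip} and Corollary~\ref{trans} are proved in Section~\ref{quasi}. Section~\ref{open} lists the cases that we do not settle.

\section{Preliminaries}\label{prelim}

We often drop the index $n$. For edge functions we write $\langle f,g\rangle=\sum_e f(e)g(e)$ and $f(A)=\sum_{e\in A}f(e)$. Random matchings $N_n$ are \emph{almost perfect} if they miss $o(v_n)$ vertices in expectation.

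By Edmonds' theorem, $P(G)$ is defined by the conditions $x\ge0$, $x(\partial\{v\})=1$ for all vertices $v$, and $x(\partial S)\ge1$ for all odd sets $S$. Moreover, linear programs over $P(G)$ have optimal dual solutions supported on laminar families of odd sets \cite[Chapters 25--26]{Sch2}. In a $d$--graph, the constant function $\xi=1/d$ lies in $P(G)$.

Let $\mathcal F$ be the set of matchings, or the set of perfect matchings, of $G$. For a random $N\in\mathcal F$ with marginals $q$ and any edge function $\theta$, we have
\begin{equation}\label{gibbs}
H(N)+\langle\theta,q\rangle\le\ln\sum_{M\in\mathcal F}\exp\theta(M).
\end{equation}
Equality holds for the \emph{Gibbs distribution}, which is proportional to $\exp\theta(M)$. Every point in the relative interior of $P(G)$ is the marginal vector of a Gibbs distribution on perfect matchings, see \cite{SV}. Adding a gradient to $\theta$ does not change that distribution.

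Let $q^\theta$ denote the marginals of the Gibbs distribution on all matchings.

\begin{Lemma}[see \cite{BGKNT}]\label{local}
For uniformly bounded $\theta$, the weighted $r$-neighbourhood of $e$ determines $q^\theta(e)$ up to an error exponentially small in $r$.
\end{Lemma}

\begin{proof}
Put $w=\exp\theta$ and $R(G,v)=\M(G-v,\theta)/\M(G,\theta)$. Then
\[
R(G,v)=\Big(1+\sum_{e=vu}w(e)R(G-v,u)\Big)^{-1},\qquad q^\theta(vu)=w(vu)R(G,v)R(G-v,u).
\]
In logarithmic coordinates, the recursion contracts the maximum norm by the factor $1-1/(1+\Delta\max w)$.
\end{proof}

The gradient of $\theta\mapsto\ln\M(G,\theta)$ is $q^\theta$, and $\ln\M(G_n,0)/v_n$ converges \cite{ACFK}. Hence $\ln\M(G_n,\theta)/v_n$ converges whenever $\theta(e)$ is a bounded continuous function of the edge-rooted graph. In particular, $\Psi$ is well defined. For a constant $t$, factorizing the matching polynomial gives
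\begin{equation}\label{const}
\frac{\ln\M(G_n,t)}{v_n}-\frac t2\to\frac12\int\ln\big(\exp(-t)+\lambda^2\big)\,\mathrm d\rho(\lambda),
\end{equation}
which decreases to $h_+$ as $t\to\infty$.

Call edge functions $f_n$ \emph{uniformly integrable} if
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\frac1{v_n}\sum_{|f_n(e)|>k}|f_n(e)|=0.
\]
In that case $\langle f_n,\varphi_n\rangle=o(v_n)$ for all uniformly bounded $\varphi_n$ with $\|\varphi_n\|_1=o(v_n)$. We need the classical biting lemma.

\begin{Lemma}\label{bite}
If $\|f_n\|_1=O(v_n)$, then along a subsequence $f_n$ is uniformly integrable outside a set of $o(v_n)$ edges.
\end{Lemma}

\begin{proof}
Let $a_n(k)=v_n^{-1}\sum_{|f_n(e)|\le k}|f_n(e)|$. Pass to a subsequence with $a_n(k)\to a(k)$ for all integers $k$. Let $k_n\to\infty$ so slowly that $a_n(k_n)\to\sup_k a(k)$, and remove the edges with $|f_n|>k_n$.
\end{proof}

Let $G^k$ arise from $G$ by adding a \emph{new edge} between any two vertices at distance $2,\dots,k$. The first part of the next lemma is well known.

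\begin{Lemma}\label{square}
Let $G$ be connected of even order. Then $G^2$ has a perfect matching. If $|W|$ is even and all components of $G[W]$ have at most four vertices, then $G^{10}-W$ has a perfect matching.
\end{Lemma}

\begin{proof}
In a rooted spanning tree, pair a deepest leaf with a sibling, or with its parent if it has no sibling. Delete the pair and continue. For the second claim, apply the first to $G^5-W$, which is connected or empty.
\end{proof}

\section{Wide sequences}\label{wide}

We use the mass transport principle for limits of finite graphs, possibly with marks \cite{AL}. A \emph{bond} is the set of edges between two connected sets that partition a component. These two sets are its \emph{sides}. A vertex $v$ is an \emph{$r$-fork} if deleting $B(v,r)$ leaves at least three infinite components. Two standard facts are needed.

\begin{itemize}
\item[(E1)] Suppose that edge-rooted graphs converge to $(X,e)$, and that their root edges lie in bonds of at most $k$ edges, both of whose sides grow to infinity. Then $X$ has more than one end. Indeed, a subsequential limit of the bonds puts the endpoints of $e$ in different infinite components.
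\item[(E2)] In a graph with at least three ends, each vertex is an $r$-fork for all large $r$. A finite set $D$ with $|\partial D|\le k$ contains at most $C(k,r,\Delta)$ vertices that are $r$-forks. Indeed, by the Burton--Keane argument \cite{BK}, $j$ forks with disjoint $r$-balls inside $D$ force $|\partial D|\ge j$.
\end{itemize}

The link between linear growth and two ends is known \cite{BH}. We prove the form that we need.

\begin{Lemma}\label{growth}
For the limit of a wide sequence, $|B(o,r)|/r\to\infty$ in probability.
\end{Lemma}

\begin{proof}
Fix $K$ and $s$, and put $k=4K\Delta$. If $X$ has one end, call a vertex \emph{rare} if it meets a bond of at most $k$ edges with both sides of size at least $s$. If $X$ has at least three ends, call a vertex rare if it is not an $s$-fork. By (E1) and (E2), $\PP(o\text{ is rare})\to0$ as $s\to\infty$.

Let $r$ be even and large in terms of $k$ and $s$, and suppose $|B(o,2r)|\le Kr$. At least $r/4$ radii $j\in[r/2,r)$ satisfy $|\partial B(o,j)|\le k$. With one end, the edges from such a ball to the infinite component of its complement form a bond, so the sphere of radius $j$ contains a rare vertex. With at least three ends, all but boundedly many vertices of such a ball are rare. In both cases $B(o,r)$ contains at least $r/4$ rare vertices.

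Let each vertex $v$ with $|B(v,2r)|\le Kr$ send unit mass to every rare vertex of $B(v,r)$. No vertex receives more than $Kr$. Therefore
\[
\PP(|B(o,2r)|\le Kr)\le4K\,\PP(o\text{ is rare}).\qedhere
\]
\end{proof}

\begin{Lemma}\label{laminar}
Let $(G_n)$ be wide, $k$ fixed and $s_n\to\infty$. Let $\mathcal L_n$ be a laminar family of sides of bonds, where each bond has at most $k$ edges and both its sides have at least $s_n$ vertices. Then $|\mathcal L_n|=o(v_n)$.
\end{Lemma}

\begin{proof}
Suppose that $|\mathcal L_n|\ge\delta v_n$ along a subsequence. Choose $r$ such that
\[
\PP(X\text{ has at least three ends and }o\text{ is not an }r\text{-fork})<\delta/16,
\]
and then choose an integer $t\ge\max\{2,\,8kC(2k,r,\Delta)\}$.

The inclusion forest of $\mathcal L_n$ has $o(v_n)$ leaves. So it contains at least $\delta v_n/(2t)$ disjoint runs $S_0\subset\dots\subset S_t$ in which $S_i$ is the only child of $S_{i+1}$. The sets $D=S_t\setminus S_0$ are disjoint, with $|D|\ge t$ and $|\partial D|\le2k$. Keep those with $|D|\le4t/\delta$. They cover at least $\delta v_n/4$ vertices, each within distance $4t/\delta$ of the corresponding bond $\partial S_0$. Each $D$ induces at most $2k$ components. Mark the components of size at least $t/(4k)$. Together they cover at least $\delta v_n/8$ vertices.

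Pass to a subsequential limit with these marks. If $o$ lies in a marked set, then $X$ has at least three ends, by (E1) and wideness. By (E2), at least half of the vertices of the marked set are not $r$-forks. Mass transport now shows that $o$ lies in a marked set with probability less than $\delta/8$, a contradiction.
\end{proof}

Next we repair parity along a sparse connected subgraph. The role of ends here is analogous to their role for measurable matchings \cite{BKS}.

\begin{Lemma}\label{repair}
Let $(G_n)$ be wide and $x_n\in P(G_n)$. Let $U_n$ be a set of $o(v_n)$ vertices, and let $N_n$ be almost perfect. Then there is a random perfect matching $\widehat M_n$ of $G_n^2$ such that
\begin{itemize}
\item[(i)] $\E|\widehat M_n\triangle N_n|=o(v_n)$;
\item[(ii)] each edge $e$ of $G_n$ meeting $U_n$ lies in $\widehat M_n$ with probability $x_n(e)$;
\item[(iii)] the endpoints of each new edge of $\widehat M_n$ are joined by a path of length two in $G_n-U_n$.
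\end{itemize}
\end{Lemma}

\begin{proof}
Sample a perfect matching with marginals $x$, and keep its edges that meet $U$. Deleting their endpoints leaves a graph $G'$ whose components have even order. Let $N'=N\cap E(G')$, and let $T$ be the set of vertices of $G'$ missed by $N'$. Then $\E|T|=o(v_n)$.

Fix $K$ and $r$. Let $A$ be a maximal set of vertices at pairwise $G'$-distances greater than $4r$. Apart from $o(v_n)$ exceptions, each $a\in A$ has the same $2r$-ball in $G$ and in $G'$, and $|B(a,r)|\ge r$. These balls are disjoint. Either $|B(a,2r)|>Kr$, or every $z\in B(a,r)$ has $|B(z,r)|\le Kr$. Hence
\begin{equation}\label{net}
r|A|\le\big(1/K+\PP(|B(o,r)|\le Kr)+o(1)\big)v_n.
\end{equation}

In each component of $G'$, the points of $A\cup T$ can be linked into a tree by paths of length at most $8r+1$. Take the vertices of these paths, the points of $A\cup T$ in the component, and all their $N'$-partners. The resulting set $W$ is connected. It has even size, because $N'$ matches the rest of the component perfectly. Replace $N'$ on $W$ by a perfect matching of $G[W]^2$.

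This gives (ii) and (iii). The sets $W$ have total size at most $2(8r+1)(|A|+|T|)$. By \eqref{net} and Lemma~\ref{growth}, the expectation of this is an arbitrarily small fraction of $v_n$ when $K$, $r$ and $n$ are chosen large in this order. A diagonal choice gives (i).
\end{proof}

\section{Edge weights with given marginals}\label{weights}

This section concerns a single finite graph, and wideness plays no role.

\begin{Prop}\label{scaling}
Let $G=(V,E)$ be connected of even order, and let $0<\alpha\le1/400$. Suppose that $p\in P(G^{10})$ satisfies
\[
p\ge c\ \text{ on }E,\qquad p\ge\alpha\ \text{ on }E(G^{10}),
\]
and that $p(\partial S)\ge1+\alpha$ for all odd $S$ with $3\le|S|\le|V|-3$. Then $p$ is the marginal vector of a Gibbs distribution on the perfect matchings of $G^{10}$ with
\[
\|\theta\|_1\le C|V|\ln(1/\alpha),
\]
where $C$ depends only on $\Delta$ and $c$.
\end{Prop}

\begin{proof}
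If $|V|=2$, take $\theta=\ln p$. So let $|V|\ge4$. By Edmonds' theorem, $p$ is in the relative interior of $P(G^{10})$. It therefore comes from a Gibbs random perfect matching $M$ with positive edge weights $w$. For an even set $S$, let $F(S)$ be the total weight of the perfect matchings of $G^{10}-S$, divided by that of $G^{10}$.

Fix a vertex $b$. By Lemma~\ref{square}, $F(b,z)>0$ for all $z\ne b$. Multiplying the weights at a vertex $z$ by $t$ divides $F(S)$ by $t$ if $z\in S$, and leaves it unchanged otherwise. So we may assume that
\[
F(b,z)=1\qquad\text{for all }z\ne b.
\]
Give each edge $e=uv$ of the connected graph $G^{10}-b$ the length $\ell(e)=F(u,v)$. Let $\dist$ be the resulting path metric on $V-b$. We have $w(e)\ell(e)=p(e)\in[\alpha,1]$. Adding $e$ to a matching shows that
\begin{equation}\label{add}
F(S\cup\{u,v\})\le F(S)/w(e)\le F(S)\ell(e)/\alpha\qquad(u,v\notin S).
\end{equation}
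Switching two matchings along the alternating path that starts at $s\in S\triangle T$ gives the familiar inequality (compare \cite{HL})
\begin{equation}\label{switch}
F(S)F(T)\le\sum_{t\in(S\triangle T)\setminus\{s\}}F(S\triangle\{s,t\})\,F(T\triangle\{s,t\}).
\end{equation}

\medskip\noindent\emph{Step 1: estimates along a shortest path.}
Let $u,a,z,z'\in V-b$ be distinct, with $zz'$ an edge. Apply \eqref{switch} with $T=\{b,z\}$, first to $S=\{u,z'\}$ and $s=u$, then to $S=\{u,z',a,b\}$ and $s=z'$. Using \eqref{add}, we get
\begin{align*}
F(u,z')&\le F(u,z)+2\ell(zz')/\alpha,\\
F(u,z',a,b)&\le F(u,z,a,b)+2\ell(zz')/\alpha.
\end{align*}
The first inequality does not involve $a$. Sum along a shortest path from $u$ to $v$, treating its first edge by \eqref{add}. This gives
\begin{equation}\label{path}
F(u,v)\le\frac2\alpha\dist(u,v),\qquad F(u,v,a,b)\le\frac2\alpha\dist(u,v),
\end{equation}
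the latter provided that $a$ is not on the path.

\medskip\noindent\emph{Step 2: long edges at a small set nearly exclude each other.}
Put $A=\alpha^{-7}$. Let $B\subseteq V-b$ have diameter at most $6\delta$. Call an edge meeting $B$ \emph{long} if it contains $b$ or has length at least $A\delta/4$. By \eqref{path}, every long edge leaves $B$. We claim that distinct long edges satisfy
\begin{equation}\label{excl}
\PP(e,f\in M)\le\alpha^4.
\end{equation}
We may assume that $e=ua$ and $f=va'$ are disjoint, with $u,v\in B$ and $a'\ne b$. Put $r=\dist(u,v)\le6\delta$. By the first part of \eqref{path}, neither $a$ nor $a'$ lies on a shortest path from $u$ to $v$. The probability in question is $w(e)w(f)F(u,v,a,a')$.

If $a=b$, then $w(e)=p(e)\le1$, and the probability is at most $2r/(\alpha\ell(f))\le\alpha^4$. Otherwise apply \eqref{switch} to $S=\{u,v,a,a'\}$, $T=\{u,b\}$ and $s=a$:
\begin{align*}
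F(u,v,a,a')&\le F(u,a')F(u,v,a,b)+F(u,v)F(u,a,a',b)+F(u,v,a',b)F(u,a)\\
&\le\frac{4\ell(f)}\alpha\cdot\frac{2r}\alpha+\frac{2r}\alpha\cdot\frac{\ell(e)}\alpha+\frac{2r}\alpha\,\ell(e)
\le\frac{8r}{\alpha^2}\big(\ell(e)+\ell(f)\big).
\end{align*}
Since $w\le1/\ell$, the probability is at most $384/(\alpha^2A)\le\alpha^4$. This proves \eqref{excl}.

There are fewer than $2/\alpha$ long edges. Otherwise $k=\lceil2/\alpha\rceil$ of them would violate the Bonferroni inequality $k\alpha-\binom k2\alpha^4\le1$. So the number $Y$ of long edges in $M$ satisfies $\E Y(Y-1)\le4\alpha^2$, and hence $\E Y\le1+4\alpha^2$. We draw two conclusions.
\begin{itemize}
\item[(L1)] At most $2/c$ edges of $G$ are long.
\item[(L2)] If $|B|\ge2$ and $B\ne V-b$, then some edge of $G^{10}$ leaving $B$ is not long.
\end{itemize}
The first is immediate. If the second failed, then $Y=|M\cap\partial B|$ would have the parity of $|B|$. For odd $|B|$, this gives $1+\alpha\le\E Y\le1+4\alpha^2$. For even $|B|$, it gives $\alpha\le\E Y\le\E Y(Y-1)\le4\alpha^2$. Both are false.

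\medskip\noindent\emph{Step 3: summing over all scales.}
For $j\in\mathbb Z$ put $\delta_j=A^j$. Let $Q_j=V-b$ for very negative $j$. Recursively, let $Q_j$ be a maximal subset of $Q_{j-1}$ with pairwise distances greater than $\delta_j$. Every vertex of $V-b$ is within $2\delta_j$ of $Q_j$. Call a pair $(z,j)$ \emph{active} if $z\in Q_j$, $|Q_j|\ge2$, and the closed ball $B_{z,j}$ of radius $3\delta_j$ around $z$ has at least two points.

For an active pair there is another point $z'\in Q_j$ with $\dist(z,z')\le\delta_{j+1}/2$. This is clear if $B_{z,j}=V-b$. Otherwise (L2) gives a vertex outside the ball within $3\delta_j+\delta_{j+1}/4$ of $z$, and we take $z'$ within $2\delta_j$ of that vertex. If $z\in Q_{j+1}$, then $z'\notin Q_{j+1}$, and different such $z$ have different $z'$. So there are at most $2|Q_j\setminus Q_{j+1}|$ active pairs at scale $j$. Summing over $j$,
\begin{equation}\label{active}
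\text{there are at most $2|V|$ active pairs.}
\end{equation}

Let $m(v)$ be the distance from $v$ to the nearest other point of $V-b$. For an edge $e\ni v$ of $G^{10}-b$, put
\[
K(v,e)=\ln\frac{\ell(e)}{m(v)}\ge0.
\]
At least $K(v,e)/\ln A-2$ integers $j$ satisfy $m(v)\le\delta_j$ and $\delta_{j+1}\le\ell(e)$. For such $j$, choose $z\in Q_j$ within $2\delta_j$ of $v$. By \eqref{path}, the diameter of $V-b$ exceeds $4\delta_j$, so $|Q_j|\ge2$. Thus $(z,j)$ is active and $e$ is long for $B_{z,j}$. Now (L1) and \eqref{active} give
\begin{equation}\label{sumK}
\sum_{e\in E(G-b)}\ \sum_{v\in e}K(v,e)=O(|V|\ln A).
\end{equation}
Let $D$ be the diameter of $V-b$. Each $j$ with $m(v)\le\delta_j$ and $\delta_{j+1}\le D$ likewise carries an active pair. So for every $v$,
\begin{equation}\label{diam}
\ln(D/m(v))\le(2|V|+2)\ln A.
\end{equation}

\medskip\noindent\emph{Step 4: the new edges and the final rescaling.}
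Suppose that the endpoints of a new edge $f$ are joined in $G-b$ by a path $u_0,e_1,u_1,\dots,e_k,u_k$ with $k\le10$. By \eqref{path}, $\ell(f)\le(20/\alpha)\max_i\ell(e_i)$. Since $m(u_i)\le\ell(e_i)$, we obtain
\[
K(u_0,f)\le\ln(20/\alpha)+\sum_{i=1}^kK(u_{i-1},e_i).
\]
Each term of \eqref{sumK} is used here for boundedly many $f$. Only boundedly many new edges of $G^{10}-b$ have no such path, and for them \eqref{path} and \eqref{diam} give $K=O(|V|\ln A)$. So \eqref{sumK} remains true when the sum runs over all edges of $G^{10}-b$.

Finally put $y(v)=\frac12\ln m(v)$ for $v\ne b$, put $y(b)=-\frac12\ln D$, and let $\theta(uv)=\ln w(uv)+y(u)+y(v)$. Then
\[
\theta(e)=\begin{cases}\ln p(e)-\frac12K(u,e)-\frac12K(v,e)&\text{if }e=uv\text{ avoids }b,\\[2pt]
\ln p(e)-\frac12\ln(D/m(u))&\text{if }e=ub.\end{cases}
\]
Summing absolute values completes the proof.
\end{proof}

\section{From almost perfect to perfect matchings}\label{removal}

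We first find a point well inside $P(G^{10})$.

\begin{Lemma}\label{center}
Let $G=(V,E)$ be connected and have a perfect matching. There are $C_0=C_0(\Delta)\ge1$ and $x^*\in P(G^{10})$ such that $x^*\ge1/C_0$ on all edges, and $x^*(\partial S)\ge1+1/C_0$ for all odd $S$ with $3\le|S|\le|V|-3$.
\end{Lemma}

\begin{proof}
A \emph{pattern} is a matching of $G^{10}$ with one or two edges whose vertex set has $G$-diameter at most $10$. Colour the patterns with boundedly many colours, so that patterns of equal colour are disjoint and non-adjacent in $G$. By Lemma~\ref{square}, each colour class extends to a perfect matching of $G^{10}$. Let $x^*$ be the average of these matchings and of one perfect matching $M_0$ of $G$.

It suffices to show that one of these matchings crosses $S$ more than once. Suppose that $M_0$ crosses $S$ only in the edge $uv$, with $u\in S$. A shortest path in $G$ from $S-u$ to $(V\setminus S)-v$ has length at most three. Join its two endpoints to each other, and join their two $M_0$-partners to each other. This is a pattern with two crossing edges.
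\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) Choose $x^*$ by Lemma~\ref{center} in each component. Extend $x$ by zero to $G^{10}$, and put
\[
x^t=(1-t)x+tx^*,\qquad \phi(t)=h(G^{10},x^t).
\]
Then $\phi$ is concave and upper semicontinuous, and $\phi(0)=h(G,x)$. For $0<t\le1/400$, apply Proposition~\ref{scaling} in each component, with $\alpha=t/C_0$ and with $c/2$ in place of $c$. We obtain Gibbs parameters $\theta^t$ for $x^t$ with $\|\theta^t\|_1\le Cv_n\ln(1/t)$. By \eqref{gibbs}, every $x'\in P(G^{10})$ satisfies
\begin{equation}\label{tangent}
h(G^{10},x')\le\phi(t)+\langle\theta^t,x^t-x'\rangle.
\end{equation}
So the right derivative of $\phi$ at $t$ is at most $\|\theta^t\|_1$. Integration gives
\begin{equation}\label{cont}
\phi(\varepsilon)\le h(G,x)+O(\varepsilon\ln(1/\varepsilon))\,v_n.
\end{equation}

Fix a small $\varepsilon>0$ and write $\theta=\theta^\varepsilon$. It is enough to argue along a subsequence of any given subsequence. By Lemma~\ref{bite}, we may thus assume that $\theta$ is uniformly integrable outside a set $E_0$ of $o(v_n)$ edges of $G^{10}$.

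The matchings $N$ are almost perfect. Apply Lemma~\ref{repair}, with $U$ the set of endpoints of $E_0$, and let $\hat x$ be the marginals of $\widehat M$. Then $\hat x=x$ on $E_0$ and $\|\hat x-x\|_1=o(v_n)$. Hence $\langle\theta,x-\hat x\rangle=o(v_n)$. By \eqref{tangent} and \eqref{cont},
\[
H(\widehat M)\le\phi(\varepsilon)+\varepsilon\|\theta\|_1+o(v_n)\le h(G,x)+O(\varepsilon\ln(1/\varepsilon))\,v_n+o(v_n).
\]
The random set $\widehat M\triangle N$ has expected size $o(v_n)$ in a ground set of size $O(v_n)$, so its entropy is $o(v_n)$. Therefore $H(N)\le H(\widehat M)+o(v_n)$. Let $\varepsilon\to0$.

(b) For $\gamma>0$, let $R_n(\gamma)$ be the minimum of the convex function
\[
f(\theta)=\ln\M(G_n,\theta)-\langle\theta,x_n\rangle+\gamma\langle\theta,\theta\rangle.
\]
At the minimizer we have $q^\theta-x=-2\gamma\theta$, so the minimizer lies in the box $|\theta|\le1/\gamma$. The Euclidean diameter of this box and the Lipschitz constant of $f$ on it are both $O_\gamma(\sqrt{v_n})$. Run $T$ steps of projected gradient descent from $0$, with step size $T^{-1/2}$. By the standard bound for this method, the best value found is within $O_\gamma(v_n/\sqrt T)$ of the minimum.

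By Lemma~\ref{local}, each iterate is a bounded continuous function of the weighted edge-rooted graph. Hence $f/v_n$, evaluated at that iterate, converges as $n\to\infty$. It follows that $R_n(\gamma)/v_n$ has a limit $R(\gamma)$. Put $R=\inf_\gamma R(\gamma)$.

By \eqref{gibbs}, $f(\theta)\ge h(G,x)+\gamma\langle\theta,\theta\rangle$. This shows that $\limsup h(G_n,x_n)/v_n\le R$. At the minimizer it also gives $\gamma\langle\theta,\theta\rangle\le f(0)=O(v_n)$, whence $\|q^\theta-x\|_1=O(\sqrt\gamma\,v_n)$. The corresponding Gibbs matching has entropy
\[
\ln\M(G,\theta)-\langle\theta,q^\theta\rangle=R_n(\gamma)+\gamma\langle\theta,\theta\rangle\ge R_n(\gamma).
\]
Let $\gamma\to0$ slowly with $n$. Part (a) yields $\liminf h(G_n,x_n)/v_n\ge R$.
\end{proof}

\begin{Cor}\label{count}
Let $(G_n)$ be a wide sequence of $d$--graphs. If the marginals of $N_n$ are at $\ell^1$-distance $o(v_n)$ from $P(G_n)$, then $H(N_n)\le\ln\Pm(G_n)+o(v_n)$.
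\end{Cor}

\begin{proof}
With probability $t$, replace $N$ by a random perfect matching with marginals $\xi$. The entropy stays at least $(1-t)H(N)$. The new marginals are $o(v_n)$-close to a point of $P(G)$ that is at least $t/d$ on all edges. Apply Theorem~\ref{main}(a) and let $t\to0$.
\end{proof}

\section{The distance from the perfect matching polytope}\label{polytope}

Corollary~\ref{count} reduces counting to a polyhedral question, which we now answer. For quasi-transitive $X$, equip the invariant functions with the inner product $(f,g)=\lim\langle f,g\rangle/v_n$.

\begin{Prop}\label{near}
Let $(G_n)$ be a wide sequence of $d$--graphs whose limit has no tight blossom. Let $N_n$ be almost perfect, with marginals $q_n$. Assume one of the following.
\begin{itemize}
\item[(a)] $X$ is almost surely non-bipartite.
\item[(b)] $X$ is quasi-transitive and bipartite, and $\|q_n-p\|_1=o(v_n)$ for an invariant $p$ with $p-\xi\perp Z$.
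\end{itemize}
Then the $\ell^1$-distance from $q_n$ to $P(G_n)$ is $o(v_n)$.
\end{Prop}

\begin{proof}
Suppose not. Along a subsequence, separation gives $\delta>0$ and functions $|\theta|\le1$ with
\begin{equation}\label{sep}
\langle\theta,q\rangle\le\mu-\delta v_n,\qquad\text{where }\mu=\min_{x\in P(G)}\langle\theta,x\rangle.
\end{equation}
Take an optimal laminar dual solution in each component. It gives a decomposition $\theta=g+\sigma$ with
\[
g(uv)=y(u)+y(v),\qquad\sigma(e)=\kappa(e)+\sum_{S:\,e\in\partial S}z_S,\qquad\mu=\langle g,\xi\rangle+\sum_Sz_S.
\]
Here $\kappa,z\ge0$, and $S$ runs over a laminar family of odd sets.

\medskip\noindent\emph{Tight cuts.}
Suppose that $|\partial S|=d$. Then $\partial S$ is a bond, because an odd component of either side already sends out $d$ edges. If a side is bipartite, counting degrees shows that one of its classes has one vertex more than the other and meets all $d$ edges. The indicator of $\partial S$ is then the gradient of the function that is $\pm1$ on these two classes and $0$ elsewhere. We absorb such sets into $g$.

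Choose $s_n\to\infty$ so slowly that only $o(v_n)$ vertices lie in tight blossoms of size less than $s_n$. By this choice and Lemma~\ref{laminar}, the remaining cuts of size $d$ cover a set $E_0$ of $o(v_n)$ edges.

\medskip\noindent\emph{The other cuts.}
We have
\[
\frac{\|\kappa\|_1}d+\sum_Sz_S\Big(\frac{|\partial S|}d-1\Big)=\langle\theta,\xi\rangle-\mu\le v_n.
\]
So the sum of $\sigma$ outside $E_0$ is at most $d(d+1)v_n$. By Lemma~\ref{bite}, we may enlarge $E_0$ by $o(v_n)$ edges so that $\sigma$, and hence $g$, is uniformly integrable outside $E_0$.

Apply Lemma~\ref{repair} with $x=\xi$ and with $U$ the set of endpoints of $E_0$. Let $\hat x$ be the marginals of $\widehat M$ on $E(G)$. Then $\hat x=\xi$ on $E_0$ and $\|\hat x-q\|_1=o(v_n)$. The matching $\widehat M$ crosses every odd set. If one of its new edges crosses $S$, then so does an edge of the corresponding path of length two, and this path avoids $E_0$. The expected number of new edges is $o(v_n)$. By uniform integrability,
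\[
\sum_Sz_S\le\langle\sigma,\hat x\rangle+o(v_n).
\]
Consequently
\[
\mu\le\langle\theta,\hat x\rangle+\langle g,\xi-\hat x\rangle+o(v_n)
=\langle\theta,q\rangle+\sum_{e\notin E_0}g(e)\big(1/d-q(e)\big)+o(v_n).
\]
To contradict \eqref{sep}, it remains to prove that
\begin{equation}\label{flux}
\sum_{e\notin E_0}g(e)\big(1/d-q(e)\big)=o(v_n).
\end{equation}

\medskip\noindent\emph{Case (a).}
The alternating sum of $g$ along an odd closed walk from $v$ is $2y(v)$. For large $r$, all but a small fraction of the vertices have such a walk of length at most $r$. Hence the upper limit of the fraction of vertices with $|y|>T$ tends to $0$ as $T\to\infty$.

Truncate $y$ to $[-T,T]$, obtaining $y_T$ with gradient $g_T$. Then
\[
\langle g_T,\xi-q\rangle=\sum_vy_T(v)\,\PP(N\text{ misses }v)=o(v_n),
\]
and $E_0$ contributes $o(v_n)$ to the left side. Truncation is odd and $1$-Lipschitz, so $|g_T|\le|g|$. Also, $g_T=g$ except at vertices with $|y|>T$. Letting $T\to\infty$, we get \eqref{flux} from uniform integrability.

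\medskip\noindent\emph{Case (b).}
Pass to a subsequence along which, for each orbit, the average of $g$ over the edges of that type outside $E_0$ converges. This defines an invariant function $\bar g$. The sum in \eqref{flux} equals $(\bar g,\xi-p)v_n+o(v_n)$, so it suffices to show that $\bar g\in Z$.

Let $W=e_1\dots e_{2k}$ be a closed walk in $X$. Consider the walks in $G_n$ that correspond to $W$ under an isomorphism of neighbourhoods of a large fixed radius. For each $i$, all but $o(v_n)$ edges of the type of $e_i$ are the $i$-th edge of the same positive number of these walks. Every edge lies on boundedly many of them, so only $o(v_n)$ of the walks meet $E_0$. The alternating sum of $g$ vanishes on each walk. Averaging over the walks and using uniform integrability, we get $\sum_i(-1)^i\bar g(e_i)=0$. Since $X$ is bipartite, $\bar g$ is a gradient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonbip}]
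(a) Apply Proposition~\ref{near} to the given deterministic matchings. The $\ell^1$-distance from a $0$--$1$ vector is an affine function on the unit cube. So its minimum over $P(G)$ is attained at a perfect matching.

(b) Let $N$ be the Gibbs matching with constant parameter $t>0$. Then
\[
H(N)=\big(\ln\M(G,t)-tv_n/2\big)+t\big(v_n/2-\E|N|\big).
\]
Both terms are non-negative, and $H(N)=O(v_n)$. Let $t\to\infty$ slowly with $n$. Then $N$ is almost perfect, and $H(N)\ge(h_+-o(1))v_n$ by \eqref{const}. Proposition~\ref{near} and Corollary~\ref{count} give the lower bound. The upper bound is \eqref{upper}.
\end{proof}

\section{Quasi-transitive limits}\label{quasi}

\subsection{The interval of limit values}

\begin{Lemma}\label{optimal}
Let $X$ be a quasi-transitive limit of $d$--graphs, and let $Y$ be a space of invariant functions containing the constants. There is an invariant $p\ge0$ with $p-\xi\perp Y$ that has the following property. Every sequence converging to $X$ carries almost perfect random matchings $N_n$ with
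\[
\|q_n-p\|_1=o(v_n),\qquad H(N_n)\ge\big(\inf\nolimits_Y\Psi-o(1)\big)v_n.
\]
\end{Lemma}

\begin{proof}
Let $g$ be invariant. By Lemma~\ref{local}, $\|q^g-p^g\|_1=o(v_n)$ for an invariant $p^g$ that depends continuously on $g$. The gradient of $\Psi$ at $g$ is $p^g-\xi$. Also $\Psi\ge0$, by \eqref{gibbs} applied to a random perfect matching with marginals $\xi$.

Let $g$ minimize $\Psi(g)+\gamma(g,g)$ on $Y$. Then $\gamma(g,g)\le\Psi(0)$. The projection of $p^g-\xi$ to $Y$ is $-2\gamma g$, which tends to $0$ as $\gamma\to0$. The Gibbs matching with parameter $g$ has limiting entropy per vertex
\[
\Psi(g)-(g,p^g-\xi)=\Psi(g)+2\gamma(g,g)\ge\inf\nolimits_Y\Psi.
\]
Let $p$ be a limit point of $p^g$ as $\gamma\to0$, and let $\gamma$ decrease slowly with $n$ along the corresponding sequence. The matchings are almost perfect because $(1,p)=(1,\xi)=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
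Let $H_n$ be the bipartite double covers of $d$--regular graphs converging to $X$. Since $X$ is bipartite, these are $d$--graphs converging to $X$, and $X$ has no tight blossom. Lemma~\ref{optimal} with $Y=Z$, Proposition~\ref{near}(b) and Corollary~\ref{count} show that every limit point is at least $h_-$. By \eqref{upper}, it is at most $h_+$.

\medskip\noindent\emph{Attaining $h_-$.}
The space $Z$ is defined by linear equations with integer coefficients, so its rational points are dense. Fix $g\in Z$ and an integer $k\ge1$ such that $kg$ is integral. Let $A$ and $B$ be the classes of $H_n$. Form a cover on $V(H_n)\times\mathbb Z$, in which an edge $ab$ with $a\in A$ and $b\in B$ joins $(a,i)$ to $(b,i-kg(ab))$. On this cover, $g$ is the gradient of
\[
y(a,i)=i/k,\qquad y(b,i)=-i/k.
\]
The alternating sums of $g$ vanish on closed walks of $X$. So for each $r$, almost all $r$-balls of $H_n$ lift isomorphically.

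Keep the levels $1\le i\le n$, and take $d$ copies of the result. For each edge that a vertex $v$ has lost, add a new vertex joined to the $d$ copies of $v$, and give it the value $-y(v)$. We obtain $d$--regular bipartite graphs $G_n\to X$. The gradient $g'$ of $y$ on $G_n$ is bounded and agrees with $g$ outside $o(v_n)$ edges. Every perfect matching $M$ has $g'(M)=\sum_vy(v)=\langle g',\xi\rangle$. Therefore
\[
\ln\Pm(G_n)\le\ln\M(G_n,g')-\langle g',\xi\rangle=(\Psi(g)+o(1))v_n.
\]
A diagonal sequence with $\Psi(g)\to h_-$ attains $h_-$.

\medskip\noindent\emph{Attaining $h_+$.}
Take $p$ from Lemma~\ref{optimal}, with $Y$ the space of constants. As the matchings there are almost perfect, $p$ sums to $1$ at each vertex of $X$. Delete from $H_n$ the vertices whose $(r_0+1)$-ball does not occur in $X$. Take $d$ copies of the remaining graph, and $d$ mirror copies in which the two classes are exchanged.

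Suppose that $v$ has lost the edges $e_1,\dots,e_s$. For $1\le j\le s$, join the $i$-th copy of $v$ to its $(i+j)$-th mirror copy, with indices modulo $d$, and give this edge the value $p(e_j)$. We obtain $d$--regular bipartite graphs $G_n\to X$ on which the extended $p$ sums to $1$ at every vertex. By Birkhoff's theorem, it lies in $P(G_n)$. Lemma~\ref{optimal} and Corollary~\ref{count} show that this sequence attains $h_+$.

\medskip
Disjoint unions of the two constructions, in suitable proportions, give all intermediate values.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trans}]
If $X$ is edge-transitive, apply Lemma~\ref{optimal} to the space of constants. Then $p=\xi$, and Corollary~\ref{count} applies directly.

In the second case, let $\Gamma_0$ be the subgroup preserving the two classes of $X$, and let $g\in Z$ be the gradient of $y$. Each element of $\Gamma_0$ changes $y$ by a constant on one class and by its negative on the other. This defines a homomorphism $\Gamma_0\to\mathbb R$, which must vanish. So $y$ is constant on each class and $g$ is constant. Hence $h_-=h_+$.
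\end{proof}

\subsection{Negative results}

\begin{Ex}\label{ex1}
The interval can be non-degenerate for a one-ended vertex-transitive graph. Let $X$ be the hexagonal lattice with all edges of one direction tripled, so $d=5$. Using only tripled edges shows that $h_+\ge\frac12\ln3>0.549$.

The function that is $-\ln3$ on the tripled edges and $0$ on the others is an invariant gradient. Its matching partition function is that of the ordinary hexagonal lattice. For that lattice $h_+=0.1615\ldots$, by Corollary~\ref{trans} and the known value for tori \cite{KOS}. Adding large constants to our gradient, we get
\[
h_-\le0.1616+\tfrac3{10}\ln3<0.492.
\]
\end{Ex}

\begin{Ex}\label{ex2}
Theorem~\ref{nonbip} fails if tight blossoms are allowed. By Example~\ref{ex1} and Theorem~\ref{bip}, there are $5$--regular bipartite graphs $G_n\to X$ along which $(\ln\Pm)/v$ diverges. Replace each vertex of one class by a $K_5$, attaching one old edge to each of its vertices.

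A perfect matching of the new graph leaves each $K_5$ exactly once. So the new graph has $3v_n$ vertices and $3^{v_n/2}\Pm(G_n)$ perfect matchings. A random perfect matching of $G_n$ with marginals $1/5$, completed uniformly inside the cliques, again has marginals $1/5$. Hence the new graphs are $5$--graphs. They converge to a one-ended non-bipartite graph, and their entropy diverges.
\end{Ex}

\section{Open problems}\label{open}

Our theorems do not cover two-ended limits. There Lemma~\ref{repair} can fail, because repairing the parity of a long chain of finite cuts may require changing a positive fraction of the edges.

\begin{Problem}
Determine the set of limit values of $(\ln\Pm)/v$ for $d$--graphs when the limit is two-ended or has tight blossoms.
\end{Problem}

The construction attaining $h_-$ uses that $Z$ has a rational basis, and so it does not extend directly to random limits.

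\begin{Problem}
Does Theorem~\ref{bip} hold for all random bipartite limits of wide sequences, with $Z$ the space of integrable invariant gradients?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{ACFK} M.~Ab\'ert, P.~Csikv\'ari, P.~E.~Frenkel and G.~Kun: \textit{Matchings in Benjamini--Schramm convergent graph sequences}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4197--4218.

\bibitem{AL} D.~Aldous and R.~Lyons: \textit{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{BGKNT} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali: \textit{Simple deterministic approximation algorithms for counting matchings}, STOC 2007.

\bibitem{BB} A.~Behmaram and C.~Boutillier: \textit{Asymptotic enumeration of perfect matchings in $m$-barrel fullerene graphs}, arXiv:1710.05156.

\bibitem{BH} I.~Benjamini and T.~Hutchcroft: \textit{Large, lengthy graphs look locally like lines}, Bull. London Math. Soc. \textbf{53} (2021).

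\bibitem{BS} I.~Benjamini and O.~Schramm: \textit{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), no.~23.

\bibitem{BKS} M.~Bowen, G.~Kun and M.~Sabok: \textit{Perfect matchings in hyperfinite graphings}, arXiv:2106.01988.

\bibitem{BK} R.~M.~Burton and M.~Keane: \textit{Density and uniqueness in percolation}, Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp: \textit{A variational principle for domino tilings}, J. Amer. Math. Soc. \textbf{14} (2001), 297--346.

\bibitem{Cs} P.~Csikv\'ari: \textit{Matchings in vertex-transitive bipartite graphs}, Israel J. Math. \textbf{215} (2016), 99--134.

\bibitem{DJ} D.~Dong and V.~Jain: \textit{A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix}, arXiv:2609.11049.

\bibitem{EKKKN} L.~Esperet, F.~Kardo\v s, A.~D.~King, D.~Kr\'al' and S.~Norine: \textit{Exponentially many perfect matchings in cubic graphs}, Adv. Math. \textbf{227} (2011), 1646--1664.

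\bibitem{GK} D.~Gamarnik and D.~Katz: \textit{A deterministic approximation algorithm for computing the permanent of a $0,1$ matrix}, J. Comput. System Sci. \textbf{76} (2010), 879--883.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb: \textit{Theory of monomer-dimer systems}, Comm. Math. Phys. \textbf{25} (1972), 190--232.

\bibitem{KK} J.~Kahn and P.~M.~Kayll: \textit{On the stochastic independence properties of hard-core distributions}, Combinatorica \textbf{17} (1997), 369--391.

\bibitem{KOS} R.~Kenyon, A.~Okounkov and S.~Sheffield: \textit{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

\bibitem{OAI} OpenAI: \textit{Entropy and face dimension of the perfect-matching polytope}, preprint (2026), github.com/openai/math.

\bibitem{Sch} A.~Schrijver: \textit{Counting $1$-factors in regular bipartite graphs}, J. Combin. Theory Ser. B \textbf{72} (1998), 122--135.

\bibitem{Sch2} A.~Schrijver: \textit{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

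\bibitem{SV} M.~Singh and N.~K.~Vishnoi: \textit{Entropy, optimization and counting}, STOC 2014.

\end{thebibliography}
\end{document}
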